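\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=24mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}

\title{Cubic subgraphs and covers in the Erd\H os--Sauer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Janzer and Sudakov proved that a graph with maximum degree $\Delta$ and average degree at least $C_k\log\log\Delta$ has a $k$-regular subgraph. For cubic subgraphs we determine the best constant up to a factor less than $1.24$. In particular, for large $n$, the number of edges needed to force a cubic subgraph in an $n$-vertex graph lies between $0.689\,n\log_2\log_2 n$ and $0.852\,n\log_2\log_2 n$. The main tool is a bound on the number of trees with prescribed leaves in a hypergraph with no $3$-regular subhypergraph.

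We also strengthen the conclusion of the Janzer--Sudakov theorem for every $k$: for any fixed graph $F$, average degree $C_F\log\log\Delta$ forces a subgraph which is a cover of $F$.
\end{abstract}

\section{Introduction}

Let $f_k(n)$ be the least number of edges that forces a $k$-regular subgraph in an $n$-vertex graph. The problem of estimating this function was posed by Erd\H os and Sauer \cite{Erd75} in 1975. Its first non-trivial case is $k=3$, the case of cubic subgraphs. Pyber \cite{Pyb85} proved that $f_k(n)=O_k(n\log n)$, and Pyber, R\"odl and Szemer\'edi \cite{PRS95} used a random construction to show that $f_k(n)=\Omega(n\log\log n)$ for all $k\geq 3$. (All logarithms without a subscript have base two.) Janzer and Sudakov then showed that this construction has the right order of magnitude.

\begin{theorem}[Janzer--Sudakov \cite{JS23}] \label{thm:JS}
For each positive integer $k$ there is a constant $C$ such that, for $\Delta\geq 4$, every graph with maximum degree at most $\Delta$ and average degree at least $C\log\log\Delta$ has a $k$-regular subgraph.
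\end{theorem}

Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM} subsequently found the dependence on $k$. They showed that, for $k\geq 3$ and $n$ large, $f_k(n)$ is within an absolute constant factor of $k^2n\log\log n$. This factor is unspecified, so for $k=3$ their result gives no more than Theorem \ref{thm:JS}.

Our main result gives explicit and fairly close bounds in the cubic case. Let
$$\alpha=1+\sqrt3=2.732\ldots\qquad\text{and}\qquad \beta=\frac{5+\sqrt{73}}{6}=2.257\ldots$$
be the positive roots of $\alpha^2=2\alpha+2$ and $3\beta^2=5\beta+4$.

\begin{theorem} \label{thm:main}
As $\Delta\to\infty$, every graph with maximum degree at most $\Delta$ and average degree at least $(2+o(1))\log_\beta\log\Delta$ contains a cubic subgraph. Moreover,
$$(1-o(1))\,n\log_\alpha\log n\leq f_3(n)\leq (1+o(1))\,n\log_\beta\log n.$$
\end{theorem}

\noindent
Thus $0.689\,n\log\log n\leq f_3(n)\leq 0.852\,n\log\log n$ for large $n$. The lower bound also shows that the constant in the first assertion is within a factor $1.24$ of the optimum. The theorem falls short of an asymptotic formula. We believe that the lower bound is the truth, but we have not been able to prove this.

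The lower bound comes from the construction of \cite{PRS95} with optimized parameters. The upper bound builds on the use of sunflowers of matchings to find regular subhypergraphs, as in the work of Janzer, Sudakov and Tomon \cite{JSTlin} and in \cite{CJMM}. Applied directly, that method gives the golden ratio in place of $\beta$, and so the constant $1.44\ldots$ in place of $0.852$. We replace the edges of the matchings by large trees. Collections of paths with the same endpoints were used in a similar way in \cite{JSTlin} to find $2$-regular subhypergraphs, and trees with prescribed leaves appear in \cite{BC18,JSTsmall}. The new ingredient is Lemma \ref{lem:key}, which deals with trees that share inner vertices and needs no assumption on short cycles.

One of our preliminary lemmas also strengthens Theorem \ref{thm:JS} in another direction, for every $k$. A \emph{cover} of a graph $F$ is a graph $\tilde F$ with a surjective map $\phi:V(\tilde F)\to V(F)$ which sends the neighbourhood of each vertex $v$ bijectively onto the neighbourhood of $\phi(v)$.

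\begin{theorem} \label{thm:covers}
For each graph $F$ there is a constant $C$ such that, for $\Delta\geq 4$, every graph with maximum degree at most $\Delta$ and average degree at least $C\log\log\Delta$ contains a cover of $F$.
\end{theorem}

\noindent
A cover of a $k$-regular graph is $k$-regular, so this says that the subgraph in Theorem \ref{thm:JS} can be required to cover any given $k$-regular graph. By Theorem \ref{thm:main}, the order $\log\log\Delta$ is best possible whenever $F$ has a cubic subgraph.

\medskip

Section \ref{sec:overview} outlines the proof of Theorem \ref{thm:main}. Section \ref{sec:prelim} collects the facts about sunflowers that we need, and Section \ref{sec:key} contains the key lemma. We prove Theorem \ref{thm:main} in Section \ref{sec:complete}. The proof of Theorem \ref{thm:covers} and a discussion of the remaining gap are in Section \ref{sec:remarks}.

\textbf{Notation.} A \emph{$3$-graph} is a $3$-uniform hypergraph in which repeated edges are allowed. Edges are always counted with multiplicity, and $e(H)$ is the number of edges of $H$. A $3$-graph is \emph{cubic} if it is non-empty and all its degrees equal $3$. We often use the bound $\binom ab\leq (3a/b)^b$.

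\section{An overview of the proof} \label{sec:overview}

By Theorem \ref{thm:JS}, it is enough to consider a bipartite graph with parts $A$ and $B$, where $|B|$ is about $n$ and the vertices of $A$ have large degree. Suppose that many vertices of $B$ have three neighbours with degrees about $D_1\geq D_2\geq D_3$. These triples of neighbours form a $3$-graph $H$ with about $n$ edges and with parts $A_1,A_2,A_3$ of sizes about $n/D_1,n/D_2,n/D_3$. A cubic subhypergraph of $H$ gives a cubic subgraph of the original graph. We ignore logarithmic factors in this section.

Take $t=n/D_1$. Then $H$ has about $D_1^t$ matchings with $t$ edges, and there are about $(D_1^2/D_2D_3)^t$ possible vertex sets for them. If $D_2D_3>D_1$, many of the matchings have the same vertex set. Three of these form a sunflower, and its petals make up a cubic subhypergraph.

To do better, we count collections of $t$ disjoint trees in which all degrees are $1$ or $3$. Only the leaves of three such collections need to coincide, since the other vertices already have the right degree. We choose a large tree with no leaves in $A_3$. The number of collections then exceeds the number of possible leaf sets as soon as $D_2^5D_3^4>D_1^3$.

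The difficulty is that different trees in the three collections may share an inner vertex, which would then have too large a degree. We handle this by induction on the size of the tree. Fix a set $W$ containing the leaves. If there are many well-distributed trees with disjoint sets of inner vertices, the sunflower argument works. If not, then outside a small exceptional set all trees pass through a set $W'$ which is not much larger than $W$. Cutting a tree at an inner vertex in $W'$ gives three smaller trees with leaves in $W'$, and by induction there are few of those.

Finally, list the logarithms of the degrees of the neighbours of a vertex in $B$ as $x_1\geq x_2\geq\cdots$. If there is no cubic subgraph, then typically $3x_i\geq 5x_{i+1}+4x_{i+2}$, up to a small error. The sequence then decays at rate at least $\beta$, and so it has at most about $\log_\beta\log\Delta$ terms.

\section{Preliminaries} \label{sec:prelim}

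A \emph{sunflower with $k$ petals} consists of $k$ distinct sets whose pairwise intersections are all equal. We use the following result, which was conjectured by Erd\H os and Szemer\'edi. It is due to Naslund and Sawin \cite{NS17} for $k=3$ and to Buci\'c, He and Lee \cite{BHL26} in general. Only the case $k=3$ is needed for Theorem \ref{thm:main}.

\begin{theorem}[\cite{NS17,BHL26}] \label{thm:ES}
For each $k\geq 3$ there is $c<1$ such that, for all large $N$, every family of at least $2^{cN}$ subsets of an $N$-element set contains a sunflower with $k$ petals.
\end{theorem}

We need a version for sparse sets. The encoding used to deduce it is standard; see Alon, Shpilka and Umans \cite{ASU13}.

\begin{lemma} \label{lem:sparse}
For each $k\geq 3$ there are $\eta>0$ and $M_0$ such that, for all integers $M\geq M_0$ and $s\geq 1$, every family of at least $M^{(1-\eta)s}$ subsets of size $s$ of a set of size at most $Ms$ contains a sunflower with $k$ petals.
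\end{lemma}

\begin{proof}
Take $c$ from Theorem \ref{thm:ES} and put $\eta=(1-c)/2$. We may assume that the ground set has exactly $Ms$ elements. Split it at random into $s$ blocks of size $M$. A given $s$-set meets every block with probability $M^s/\binom{Ms}{s}\geq 3^{-s}$. So we can fix the blocks in such a way that at least $(M^{1-\eta}/3)^s$ members of the family have exactly one element in each block.

Let $w$ be minimal with $\binom{2w}{w}\geq M$, so that $2w=(1+o(1))\log M$. Give each block its own set of $2w$ new points, and encode the elements of the block by distinct $w$-subsets of this set. Encode a member of the family by the union of the codes of its elements. For large $M$, we obtain at least $2^{2cws}$ subsets of a set of size $2ws$, and $k$ of them form a sunflower. Within a block, the $k$ codes have the same size and equal pairwise intersections, so they are all equal or all distinct. Hence the corresponding members of the original family also form a sunflower.
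\end{proof}

The next lemma is the matching argument of \cite{JSTlin,CJMM}. Using Lemma \ref{lem:sparse} removes the dependence on the size of the ground set.

\begin{lemma} \label{lem:matchings}
For all $k\geq 3$ and $q\geq 1$ there is an integer $C=C(k,q)$ with the following property. Let $\Lambda\geq 2$ and $K\geq\Lambda^C$ be integers. Let $\mathcal F$ be a family of non-empty subsets of a non-empty set $W$, each of size at most $q$, with repetitions allowed. Suppose that each element of $W$ lies in at most $K$ members and that $|\mathcal F|\geq K|W|/\Lambda$. Then $\mathcal F$ has $k$ pairwise disjoint non-empty subfamilies, each of which is a partition of the same subset of $W$.
\end{lemma}

\begin{proof}
Let $s=\lceil |W|/(2q\Lambda)\rceil$, and call a set of $s$ pairwise disjoint members of $\mathcal F$ a \emph{matching}. Any $s-1$ members meet at most $(s-1)qK\leq|\mathcal F|/2$ members. Since $s\leq |W|$, the number of matchings is therefore at least
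$$\frac{(|\mathcal F|/2)^s}{s!}\geq\left(\frac{|\mathcal F|}{2s}\right)^s\geq\left(\frac{K}{2\Lambda}\right)^s.$$
The number of possible unions of a matching is at most
$$\sum_{i\leq qs}\binom{|W|}{i}\leq\Lambda^{qs}(1+1/\Lambda)^{|W|}\leq(9\Lambda)^{qs}.$$
So at least $\big(K/(2\Lambda(9\Lambda)^q)\big)^s$ matchings have the same union.

Put $M=2q\Lambda K$. The matchings are $s$-subsets of $\mathcal F$, and $|\mathcal F|\leq K|W|\leq Ms$. If $C$ is large in terms of $k$ and $q$, then $M\geq M_0$ and $K/(2\Lambda(9\Lambda)^q)\geq M^{1-\eta}$. By Lemma \ref{lem:sparse}, some $k$ matchings with the same union form a sunflower. Removing their common members leaves the required subfamilies.
\end{proof}

\section{The key lemma} \label{sec:key}

We first describe the trees that we shall count.

\begin{definition}
A \emph{tree} in a $3$-graph is a non-empty set of edges which can be ordered so that each edge after the first meets the union of the earlier ones in exactly one vertex. A tree is \emph{good} if each of its vertices lies in one or three of its edges. Vertices of the first kind are \emph{leaves} and the others are \emph{inner}. A good tree is \emph{rooted in $W$} if all its leaves belong to $W$.
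\end{definition}

A tree with $m$ edges has $2m+1$ vertices. If $v$ is an inner vertex of a good tree $T$, then $T$ splits at $v$ into three smaller good trees, which we call its \emph{branches} at $v$. Each branch has $v$ as a leaf, and its other leaves are leaves of $T$.

\begin{lemma} \label{lem:key}
For each $m\geq 0$ there is an integer $c=c(m)$ with the following property. Let $H$ be a $3$-graph with no cubic subhypergraph, let $W\subset V(H)$ and let $\Lambda\geq 2$ be an integer. Then there is a set $Z\subset V(H)$ with $|Z|\leq|W|/\Lambda$ such that every vertex is a leaf of at most $\Lambda^c$ good trees which have at most $m$ edges, are rooted in $W$ and avoid $Z$.
\end{lemma}

\begin{proof}
We use induction on $m$. There are no such trees if $m=0$ or $W=\emptyset$, so assume that $m\geq1$ and $W\neq\emptyset$. Put $q=2m+1$, $\Lambda_1=3q\Lambda$ and $K=\Lambda_1^{C(3,q)}$, where $C(3,q)$ comes from Lemma \ref{lem:matchings}. Let $\mathcal T$ be a maximal family of good trees with at most $m$ edges, rooted in $W$, such that
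\begin{itemize}
\item no member has an inner vertex in $W$,
\item no two members share an inner vertex, and
\item each vertex of $W$ is a leaf of at most $K$ members.
\end{itemize}

\noindent\emph{Claim.} $|\mathcal T|<K|W|/\Lambda_1$.

\medskip

\noindent\emph{Proof of Claim.} Suppose not, and apply Lemma \ref{lem:matchings} with $k=3$ to the leaf sets of the members of $\mathcal T$. We get a non-empty family $\mathcal T'\subset\mathcal T$ such that each vertex of $W$ is a leaf of zero or three of its members. An inner vertex of one member lies in no other member. Also, every edge of a tree with more than one edge contains an inner vertex. Hence the members of $\mathcal T'$ are edge-disjoint and their union is cubic, a contradiction. $\Box$

\medskip

Let $Z_1$ consist of the vertices which are leaves of exactly $K$ members of $\mathcal T$. Let $W'$ be the union of $W$ and the set of all inner vertices of members of $\mathcal T$. By the claim,
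$$|Z_1|\leq\frac{q|\mathcal T|}{K}\leq\frac{|W|}{3\Lambda}\qquad\text{and}\qquad|W'|\leq|W|+q|\mathcal T|\leq 2K|W|.$$
Apply the induction hypothesis to $m-1$, $W'$ and $\Lambda_2=6K\Lambda$, and put $K_2=\Lambda_2^{c(m-1)}$. We obtain a set $Z_2$ with $|Z_2|\leq|W|/(3\Lambda)$ such that every vertex is a leaf of at most $K_2$ good trees which have at most $m-1$ edges, are rooted in $W'$ and avoid $Z_2$.

Let $\mathcal S$ be the family of all good trees which have at most $m$ edges, are rooted in $W$ and avoid $Z_1\cup Z_2$. Consider some $T\in\mathcal S\setminus\mathcal T$. As $T$ avoids $Z_1$ and $\mathcal T$ is maximal, $T$ has an inner vertex $v\in W'$. The three branches at $v$ are rooted in $W'$, avoid $Z_2$ and have at most $m-1$ edges. Given $v$, there are at most $K_2$ possibilities for each of them. It follows that
$$|\mathcal S|\leq|\mathcal T|+|W'|K_2^3\leq 3KK_2^3|W|.$$

Finally, let $Z_3$ consist of the vertices which are leaves of more than $9q\Lambda KK_2^3$ members of $\mathcal S$. Each member has at most $q$ leaves, so $|Z_3|\leq|W|/(3\Lambda)$. Since $\Lambda\geq 2$, the number $9q\Lambda KK_2^3$ is at most $\Lambda^c$ for some $c$ depending only on $m$. Thus $Z=Z_1\cup Z_2\cup Z_3$ is as required.
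\end{proof}

A \emph{$t$-forest} is a set of $t$ pairwise vertex-disjoint good trees. Its \emph{leaf set} is the set of all leaves of these trees. We shall use the key lemma in the following form.

\begin{lemma} \label{lem:forests}
For each $m\geq 1$ there is a constant $c'$ with the following property. Let $\Delta\geq 4$ and let $H$ be a $3$-graph with maximum degree at most $\Delta$ and no cubic subhypergraph. Then, for every $t\geq1$ and $W\subset V(H)$, at most $(\log\Delta)^{c't}$ $t$-forests have leaf set $W$ and consist of trees with at most $m$ edges.
\end{lemma}

\begin{proof}
Put $q=2m+1$. We may assume that $|W|\leq qt$. Take $c$ and $Z$ from Lemma \ref{lem:key} with $\Lambda=\lceil\log\Delta\rceil$, so that $|Z|\leq qt/\log\Delta$.

To specify the trees of the forest which avoid $Z$, it is enough to say for each vertex of $W$ which of them, if any, has it as a leaf. This can be done in at most $(\Lambda^c+1)^{qt}$ ways. To specify the remaining trees, it is enough to say for each vertex of $Z$ which tree, if any, contains it. Building that tree one edge at a time shows that there are at most $(q\Delta+1)^m$ options for each vertex. This gives at most $(q\Delta+1)^{mqt/\log\Delta}=2^{O_m(t)}$ possibilities in all. The lemma follows by multiplying the two bounds.
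\end{proof}

\section{Completing the proof} \label{sec:complete}

For the upper bound we assume that $\Delta$ is large, and we write
$$L=\log\Delta\qquad\text{and}\qquad D_0=2^{\lceil(\log L)^2\rceil}.$$
Note that $D_0$ grows faster than any fixed power of $L$. The next lemma gives two sufficient conditions for a cubic subhypergraph. The second is the main one, and the first will allow us to discard pairs of large codegree.

\begin{lemma} \label{lem:window}
Fix $\delta>0$ and let $\Delta$ be sufficiently large. Let $n,D_1,D_2,D_3$ be integers with $D_0\leq D_2,D_3\leq D_1\leq\min(n,\Delta)$. Let $H$ be a $3$-partite $3$-graph with parts $A_1,A_2,A_3$ and maximum degree at most $2D_1$, such that $n/L^4\leq e(H)\leq n$ and $|A_i|\leq nL/D_i$ for each $i$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] At most $3n/\sqrt{D_0}$ pairs in $A_2\times A_3$ are contained in an edge.
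\item[(b)] Every pair of vertices lies in at most $\sqrt{D_0}$ edges, and $D_2^5D_3^4\geq D_1^{3+\delta}$.
\end{enumerate}
Then $H$ has a cubic subhypergraph.
\end{lemma}

\begin{proof}
Let $\ell=\lceil 3/\delta\rceil$. Put $m=1$ in case (a) and $m=6\ell+3$ in case (b), and let $q=2m+1$. Implicit constants below depend only on $\delta$. Set $t=\lceil e(H)/(4qD_1)\rceil$. Then
\begin{equation} \label{eqn:t}
\frac nt\geq\frac{D_1}{2}\qquad\text{and}\qquad\frac{|A_i|}{t}\leq 4qL^5\frac{D_1}{D_i}.
\end{equation}
We shall find at least $(\sqrt{D_0}/L^{O(1)})^t$ $t$-forests, made of trees with $m$ edges, that have the same leaf set. For large $\Delta$, Lemma \ref{lem:forests} (applied with $2\Delta$ in place of $\Delta$) then shows that $H$ has a cubic subhypergraph.

The vertices of any $t-1$ trees with $m$ edges meet at most $q(t-1)\cdot 2D_1\leq e(H)/2$ edges. Therefore, if every subhypergraph with at least $e(H)/2$ edges contains at least $N$ good trees of a certain kind, then at least $N^t/t!\geq(N/t)^t$ $t$-forests consist of trees of this kind.

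\medskip

\noindent\textbf{Case (a).} The trees are single edges, so we may take $N=e(H)/2$. The leaf set of a $t$-forest is determined by $t$ vertices of $A_1$ and $t$ of the pairs in (a). By (\ref{eqn:t}), the number of leaf sets is at most
$$\left(\frac{3|A_1|}{t}\right)^t\left(\frac{9n}{t\sqrt{D_0}}\right)^t\leq\left(\frac{L^{O(1)}n}{t\sqrt{D_0}}\right)^t.$$
Since $N\geq n/(2L^4)$, some leaf set occurs at least $(\sqrt{D_0}/L^{O(1)})^t$ times.

\medskip

\noindent\textbf{Case (b).} Let $H'\subset H$ have at least $e(H)/2$ edges. As long as possible, delete a vertex which lies in some $A_i$ and has current degree less than $e(H)/(12|A_i|)$. This removes at most $e(H)/4$ edges. We are left with a $3$-graph $H''$ with at least $e(H)/4$ edges in which every vertex in $A_i$ has degree at least $D_i/(12L^5)$.

To \emph{expand} a leaf $v$ of a good tree, add two edges of $H''$ through $v$, one after the other, each meeting the current tree only in $v$. Start with any edge of $H''$ and expand its vertex in $A_3$. Then repeat the following step $\ell$ times: expand a leaf in $A_2$, and then expand both of the new vertices in $A_3$. The result is a good tree with $6\ell+3$ edges. It has $2\ell+1$ inner vertices in $A_3$ and $\ell$ inner vertices in $A_2$. Its leaves are $6\ell+3$ vertices of $A_1$ and $3\ell+3$ vertices of $A_2$.

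Whenever we add an edge at a vertex of $A_i$, at most $q\sqrt{D_0}$ edges are excluded, which leaves at least $D_i/(24L^5)$ choices. Each tree arises in at most $m!$ ways. So we may take
$$N=\frac{nD_2^{2\ell}D_3^{4\ell+2}}{L^{O(1)}}.$$
By (\ref{eqn:t}), the number of possible leaf sets of a $t$-forest of such trees is at most
$$\binom{|A_1|}{(6\ell+3)t}\binom{|A_2|}{(3\ell+3)t}\leq\left(L^{O(1)}(D_1/D_2)^{3\ell+3}\right)^t.$$
Using $n/t\geq D_1/2$, we see that some leaf set occurs at least $(Q/L^{O(1)})^t$ times, where
$$Q=\frac{D_2^{5\ell+3}D_3^{4\ell+2}}{D_1^{3\ell+2}}\geq\frac{(D_2^5D_3^4)^{\ell}}{D_1^{3\ell+2}}\geq D_1^{\delta\ell-2}\geq D_0.$$
This completes the proof.
\end{proof}

It remains to find a suitable $3$-graph in a graph with many edges.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:main}]
Fix $\eps>0$ and $1<\gamma<\beta$. Define $\delta$ by $(3+\delta)\gamma^2=5\gamma+4$, and note that $\delta>0$. Let $d=\lceil\log_\gamma L\rceil$. Suppose that $G$ has $n$ vertices, maximum degree at most $\Delta$, at least $(1+2\eps)dn$ edges and no cubic subgraph. We derive a contradiction for large $\Delta$. This proves the first assertion of the theorem, and the upper bound on $f_3(n)$ follows by taking $\Delta=n$.

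Let $A$ be the set of vertices of degree at least $D_0$, and let $B=V(G)\setminus A$. By Theorem \ref{thm:JS}, every subgraph $G'$ of $G$ has at most $C|V(G')|\log L$ edges, where $C$ is an absolute constant. In particular, $2e(G)\leq nL$ and $|A|\leq nL/D_0=o(n)$. Theorem \ref{thm:JS} also gives $e(G[B])\leq Cn\log\log D_0\leq\eps dn$.

Let $B'$ consist of the vertices of $B$ with at least $d$ neighbours in $A$. At most $dn$ edges join $A$ to $B\setminus B'$, so $e(G[A\cup B'])\geq\eps dn$. Hence $|A|+|B'|\geq\eps dn/(C\log L)$, and so $|B'|=\Omega(n)$.

For $u\in A$, put $x(u)=\lfloor\log d_G(u)\rfloor$. This is an integer between $\log D_0$ and $L$.

\medskip

\noindent\emph{Claim.} Each $b\in B'$ has distinct neighbours $u_0,u_1,u_2,u_3\in A$ such that
$$x(u_0)\geq x(u_1)\geq x(u_2)\geq x(u_3)\qquad\text{and}\qquad 5x(u_2)+4x(u_3)\geq(3+\delta)x(u_1).$$

\noindent\emph{Proof of Claim.} Let $x_1\geq\dots\geq x_d$ be the values of $x$ on $d$ neighbours of $b$ in $A$. If the claim fails, then $(3+\delta)x_i>5x_{i+1}+4x_{i+2}$ for all $2\leq i\leq d-2$. The inequality $x_i\geq\gamma^{d-1-i}x_d$ holds for $i=d$ and $i=d-1$. By the choice of $\delta$ and downward induction, it holds for all $i\geq 2$. Thus $x_2\geq\gamma^{-3}L\log D_0>L$, which is impossible. $\Box$

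\medskip

Fix such neighbours for each $b\in B'$. Call a pair of vertices \emph{heavy} if it lies in the triple $\{u_1,u_2,u_3\}$ for more than $\sqrt{D_0}$ vertices $b$. There are at most $3n/\sqrt{D_0}$ heavy pairs. If the triple of $b$ contains a heavy pair $\{v,v'\}$, say that $b$ has type (a) and put $\tau(b)=(u_0,v,v')$. Otherwise, say that $b$ has type (b) and put $\tau(b)=(u_1,u_2,u_3)$.

Keep only the vertices $b$ of the more common type. By considering a random partition, we can split $A$ into three classes so that, for at least $1/27$ of these vertices, the $i$th entry of $\tau(b)$ lies in the $i$th class for each $i$. There are at most $L^3$ possibilities for the values of $x$ on the three entries. So there is a set $B''$ of at least $|B'|/(54L^3)\geq n/L^4$ such vertices for which these values are the same, say $\log D_1$, $\log D_2$ and $\log D_3$.

Let $A_i$ be the set of vertices $u$ in the $i$th class with $x(u)=\log D_i$, and let $H$ be the $3$-graph with parts $A_1,A_2,A_3$ and with one edge $\tau(b)$ for each $b\in B''$. Then $|A_i|\leq 2e(G)/D_i\leq nL/D_i$, we have $D_0\leq D_2,D_3\leq D_1\leq\min(n,\Delta)$, and all degrees in $H$ are at most $2D_1$. Moreover, $H$ satisfies condition (a) or (b) of Lemma \ref{lem:window}, according to the type. Hence $H$ has a cubic subhypergraph. For each of its edges $\tau(b)$, join $b$ to the three entries of $\tau(b)$. This gives a cubic subgraph of $G$, a contradiction.
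\end{proof}

We now turn to the construction, which follows Pyber, R\"odl and Szemer\'edi \cite{PRS95}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Fix $\mu>\alpha$. Since $\mu^{-1}+\mu^{-2}<1/2$, we can choose $\eta>0$ with
\begin{equation} \label{eqn:eta}
\frac{1+\eta}{3}\left(1+\mu^{-1}+\mu^{-2}\right)\leq\frac12-2\eta.
\end{equation}
Let $N$ be large and let $J$ be the set of integers $j$ with $\log\log N\leq\mu^j\leq\log N$. Then $|J|=(1+o(1))\log_\mu\log N$. Take disjoint sets $B$ and $A_j$, $j\in J$, with $|B|=N$ and $|A_j|=\lceil N2^{-\mu^j}\rceil$. For each $b\in B$ and $j\in J$, independently join $b$ to one uniformly random vertex of $A_j$. Since $\sum_j|A_j|\leq 2|J|N/\log N$, this graph has $(1+o(1))N$ vertices, and it has $|J|N$ edges. As we may add isolated vertices and take $\mu$ close to $\alpha$, it suffices to show that with positive probability there is no cubic subgraph.

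Suppose that a cubic subgraph has $m$ vertices in $B$ and $m_j$ vertices in $A_j$. Then $\sum_jm_j=m$. It has $3m_j$ edges meeting $A_j$, and these have distinct endpoints in $B$, so $m_j\leq m/3$. Write $m=N2^{-y}$. From $m\leq\sum_j|A_j|$ we get $y\geq\frac12\log\log N$. The sets $A_j$ with $\mu^j>(1+\eta)y$ have total size at most $2|J|2^{-\eta y}m\leq\eta m$. Using $m_j\leq m/3$ for the remaining $j$, and then (\ref{eqn:eta}), we obtain
\begin{equation} \label{eqn:sum}
\sum_jm_j\max(y-\mu^j,0)\geq(1-\eta)my-\frac m3(1+\eta)y\left(1+\mu^{-1}+\mu^{-2}\right)\geq\left(\frac12+\eta\right)my.
\end{equation}

Now fix $m$ and the $m_j$ subject to these constraints. Choose the vertices of the subgraph and, for each of its vertices in $B$, the three sets $A_j$ to which that vertex sends an edge. For a given $j$, the $3m_j$ edges going to $A_j$ all end at chosen vertices with probability $(m_j/|A_j|)^{3m_j}$. So the expected number of cubic subgraphs with these parameters is at most
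$$\binom Nm|J|^{3m}\prod_{j}\binom{|A_j|}{m_j}\left(\frac{m_j}{|A_j|}\right)^{3m_j}\leq\left(9|J|^32^y\right)^m\prod_{j}\left(\frac{m_j}{|A_j|}\right)^{2m_j},$$
where the products are over $j$ with $m_j>0$. We have $m_j/|A_j|\leq 2^{-\max(y-\mu^j,0)}$. By (\ref{eqn:sum}), the expectation is therefore at most $(9|J|^32^{-2\eta y})^m$. Given $m$, there are at most $|J|^m$ choices for the $m_j$. Hence the probability that a cubic subgraph exists is at most
$$\sum_{m\geq1}\left(9|J|^4(\log N)^{-\eta}\right)^m=o(1).\qedhere$$
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

The $k$ subfamilies in Lemma \ref{lem:matchings} carry more structure than we needed for a regular subgraph. Keeping track of it gives our result on covers.

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Let $k=\max(3,|V(F)|)$. The bipartite double cover of $F$ is a subgraph of $K_{k,k}$, and its preimage in any cover of $K_{k,k}$ is a cover of $F$. So it suffices to find a cover of $K_{k,k}$. Put $\Lambda=(4k)^{k+1}$ and $K=\Lambda^{C(k,k)}$, with $C(k,k)\geq1$ as in Lemma \ref{lem:matchings}. By Theorem \ref{thm:JS}, we may assume that the host graph is $K$-regular. Let $n$ be its number of vertices.

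Choose disjoint sets $B,A_1,\dots,A_k$ at random by placing each vertex independently in $B$ with probability $1/2$, in each $A_i$ with probability $1/K$, and otherwise in none of them. Let $W=A_1\cup\dots\cup A_k$. For each $b\in B$ with a neighbour in every $A_i$, select one such neighbour for each $i$. Let $\mathcal F$ be the resulting family of $k$-subsets of $W$, indexed by these vertices $b$.

The neighbourhood of a vertex contains $k$ disjoint sets of size $\lfloor K/k\rfloor$, and the $i$th of them meets $A_i$ with probability at least $1/(4k)$. These events are independent, so $\mathbb E|\mathcal F|\geq\frac n2(4k)^{-k}$. On the other hand, $\mathbb E[K|W|/\Lambda]=\frac n4(4k)^{-k}$. Thus there is an outcome with $|\mathcal F|>K|W|/\Lambda$.

Each element of $W$ lies in at most $K$ members of $\mathcal F$. By Lemma \ref{lem:matchings}, there are disjoint non-empty sets $B_1,\dots,B_k\subset B$ and a set $U\subset W$ such that, for every $j$, the members indexed by $B_j$ partition $U$. The selected edges form a perfect matching between $B_j$ and $U\cap A_i$ for all $i$ and $j$. Their union is a cover of $K_{k,k}$.
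\end{proof}

The main question left open is the exact constant in Theorem \ref{thm:main}.

\begin{conjecture}
$f_3(n)=(1+o(1))\,n\log_{1+\sqrt3}\log n$.
\end{conjecture}

\noindent
The conjecture would follow if the inequality in Lemma \ref{lem:window}(b) could be weakened to $D_2D_3\geq D_1^{1/2+\delta}$. A different choice of tree cannot achieve this. A good tree with $m$ edges has exactly $(m-1)/2$ inner vertices, and at most $m/3$ of them lie in $A_3$, so the tree that we used is asymptotically optimal for our count. The same count reaches the conjectured threshold for subhypergraphs in which almost all vertices of $A_2\cup A_3$ have degree $3$. Such subhypergraphs do not split into branches at a vertex, and we do not know an analogue of Lemma \ref{lem:forests} for them.

\end{document}
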